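\documentclass[preprint,nofootinbib,amsmath,amssymb,prd,aps,tightenlines,12pt]{revtex4}
\newcommand{\bn}{{\bar n}}
\newcommand{\nn}{\nonumber}
\newcommand{\cW}{{\cal W}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\allowdisplaybreaks

\begin{document}

\title{The Exclusive Soft Function for Drell-Yan at Four Loops and Beyond:\\ Next-to-Leading Order in $1/n_f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the fully differential soft function for Drell-Yan production beyond three loops. For the two highest powers of the number of light flavors $n_f$, including the non-abelian color factor, we derive its impact-parameter dependence at every loop order. One constant per order remains, and it is fixed by the cusp anomalous dimension and lower-order data. At four loops we give the $n_f^3$ and $n_f^2$ terms in closed form, as harmonic polylogarithms of weight up to six. We also obtain these terms for the difference between the four-loop threshold and transverse-momentum soft constants. The calculation reproduces the known two- and three-loop results. It confirms the corresponding terms of the four-loop rapidity anomalous dimension without using conformal symmetry.
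\end{abstract}

\maketitle

\section{Introduction}

Factorization theorems describe the radiation that accompanies a hard collision by universal functions. For a color-singlet final state, the exclusive or fully differential soft function records the total four-momentum of the soft radiation. It enters transverse-momentum factorization with unintegrated distributions~\cite{MP} and joint threshold and recoil resummation~\cite{LSV}. Its limits are the threshold and the transverse-momentum-dependent (TMD) soft functions~\cite{LNZ}. It is also an ingredient in recent calculations of $N$-jettiness soft functions~\cite{Buonocore}.

Li, Mantry and Petriello computed this function at two loops~\cite{LMP}, and Li and Zhu obtained it at three loops~\cite{LZ}. At four loops the cusp, soft and rapidity anomalous dimensions are available~\cite{Davies,HKM,MPS,DMVogt,DMV,MZZ}. For the function itself, the interference of two one-loop double-emission amplitudes was recently computed~\cite{Banik}. To our knowledge, no non-abelian color structure of the impact-parameter dependence has been completed at this order.

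The expansion in $1/n_f$ gives access to higher orders. Its leading term is a single chain of quark bubbles, familiar from the threshold and TMD cases~\cite{BB,SV}. The abelian part of the next term only modifies the gluon propagator, as in Ref.~\cite{GHKM}. The non-abelian part, proportional to $C_An_f^{L-2}$ at $L$ loops, involves up to three bubble chains and an off-shell quark triangle.

In this paper we compute this non-abelian part for all $L$. Apart from terms that can be absorbed into a gluon propagator, the diagrams reduce to two one-loop eikonal integrals. The propagator terms are then fixed by renormalization-group (RG) equations. The all-order result is Eq.~(\ref{master}). The complete $n_f^3$ and $n_f^2$ terms of the four-loop impact-parameter dependence are in Eq.~(\ref{fourloop}). We do not compute the lower powers of $n_f$, or the four-loop normalization at zero impact parameter, which is the threshold constant.

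Section~\ref{sec:setup} sets up the notation and treats the propagator terms. Section~\ref{sec:calc} contains the calculation, the results and their checks, and Section~\ref{sec:conc} concludes. Integrals and expansions are collected in two appendices.

\section{Notation and Leading-$n_f$ Results \label{sec:setup}}

For light-like Wilson lines $Y_n$, $Y_\bn$ in a representation of dimension $d_R$ and Casimir $C_R$, the soft function is
\begin{equation}
S(b,\mu)=\frac{1}{d_R}{\rm Tr}\,\langle0|\bar T[Y_n^\dagger Y_\bn](b)\;T[Y_\bn^\dagger Y_n](0)|0\rangle .
\end{equation}
We take $n\cdot\bn=2$, $k^+=n\cdot k$ and $k^-=\bn\cdot k$. We use $\overline{\rm MS}$ in $d=4-2\epsilon$ with massless quarks and $T_F=1/2$, and define
\begin{equation}
x=\frac{b_\perp^2}{b^+b^-},\qquad \nu^2=-\frac{4e^{-2\gamma_E}}{b^+b^-},\qquad
a=\frac{\alpha_s(\nu)}{4\pi},\qquad \beta_f=-\frac23n_f .
\end{equation}
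It suffices to set $b^\pm=-i\tau$, so that $x\le0$. Other values follow by analytic continuation.

We write $H_{m_1\ldots m_r}(x)=\sum_{k_1>\dots>k_r>0}x^{k_1}/(k_1^{m_1}\cdots k_r^{m_r})$ for harmonic polylogarithms~\cite{RV}. The harmonic sums $S_{m_1\ldots m_r}(k)$ run over $k\ge k_1\ge\dots\ge k_r>0$. All indices are single digits, so commas are omitted.

\subsection{Renormalization}

The soft function obeys $d\ln S/d\ln\mu^2=\Gamma_c\ln(\mu^2/\nu^2)-\gamma_s$, where the cusp and soft anomalous dimensions do not depend on $b_\perp$~\cite{LMP,LZ}. Therefore
\begin{equation}
\Delta(x,a)=\ln S(b,\mu)-\ln S(b,\mu)\big|_{b_\perp=0}
\end{equation}
is finite after coupling renormalization and is independent of $\mu$. This is the quantity we compute.

By non-abelian exponentiation~\cite{Gatheral}, $\ln S$ is a sum of webs. We fix their total momentum $q$, as in Refs.~\cite{LSV,CFG}. Boost invariance leaves the two variables $M=q^+q^-$ and $t=q^2/M$, and in four dimensions
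\begin{equation}
\Delta=4C_R\int_0^\infty\frac{dM}{M}\,2K_0(\tau\sqrt M)\int_0^1dt\,f(t,M)
\Big[J_0\big(b_\perp\sqrt{M(1-t)}\big)-1\Big].
\end{equation}
We obtain $f$ as a discontinuity at fixed $M$,
\begin{equation}
f=\frac1\pi\,{\rm Im}\big[X\,E(Q^2,M)\big]_{Q^2=-tM-i0},\qquad X=\frac{M}{Q^2},\qquad \ell=\ln X .
\end{equation}
At one loop $E=\alpha_s/4\pi$ and $f\propto\delta(t)$.

Following Ref.~\cite{LNZ}, we expand in $x$. This requires the moments $\cM_k[E]=\int_0^1dt\,(1-t)^kf$. A term $E=(\nu^2/M)^uX^\sigma$ gives
\begin{equation}
\label{rule}
\Delta=4C_R\sum_{k\ge1}x^k\,\frac{e^{-2\gamma_Eu}\,\Gamma^2(k-u)}{(k!)^2}\,\cM_k[X^\sigma],\qquad
\cM_k[X^\sigma]=\frac{k!}{\Gamma(1+\sigma)\Gamma(k+1-\sigma)} .
\end{equation}
The same moments determine the hybrid-space exponent of Ref.~\cite{LMP}. For $q^\pm>0$, its $b_\perp$-dependent part is $(4C_R/M)\sum_{k\ge1}(-b_\perp^2M/4)^k\cM_k[E]/(k!)^2$.

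\subsection{Propagator-like terms}

We call a contribution to $E$ \emph{propagator-like} if it depends only on $Q^2$. By Eq.~(\ref{rule}), $E=(\nu^2/Q^2)^u$ gives $\Delta=4C_R\sum_ju^jF_j$, where
\begin{equation}
\sum_ju^jF_j=e^{-2\gamma_Eu}\,\frac{\Gamma(1-u)}{\Gamma(1+u)}\;\frac{{}_2F_1(-u,-u;1-u;x)-1}{u^2}.
\end{equation}
The $F_j$ are linearly independent. The first four are
\begin{align}
F_0&=H_2,\qquad F_1=H_3-H_{21},\qquad F_2=H_4-H_{31}+H_{211},\nn\\
F_3&=H_5-H_{41}+H_{311}-H_{2111}+\tfrac23\zeta_3H_2 .
\end{align}
For an RG-invariant term $h(Q^2)=\sum_{L\ge1}h_L[\alpha_s(Q)/4\pi]^L$ with $h_1=1$, we expand the running coupling and replace $\ln^j(\nu^2/Q^2)$ by $j!F_j$. This gives
\begin{align}
\label{Deltah}
\frac{\Delta_h}{4C_R}={}&aF_0+a^2\big[\beta_0F_1+h_2F_0\big]+a^3\big[2\beta_0^2F_2+(\beta_1+2\beta_0h_2)F_1+h_3F_0\big]\nn\\
&+a^4\big[6\beta_0^3F_3+(5\beta_0\beta_1+6\beta_0^2h_2)F_2+(\beta_2+2\beta_1h_2+3\beta_0h_3)F_1+h_4F_0\big]+\dots
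\end{align}
To the accuracy we need, $\beta_0=\beta_f+\frac{11}{3}C_A$, $\beta_1=\beta_f(5C_A+3C_F)$ and $\beta_2=\beta_f^2(\frac{79}{24}C_A+\frac{11}{4}C_F)$~\cite{TVZ}.

At leading order in $1/n_f$ the only web is a bubble chain. Then $E=h=\hat a(Q^2)$, with
\begin{equation}
\frac1{\hat a(\kappa)}=\frac{4\pi}{\alpha_s(\mu)}+\beta_f\Big(\ln\frac{\kappa}{\mu^2}-\frac53\Big).
\end{equation}

\subsection{Large impact parameter}

For $x\to-\infty$, $S$ becomes the TMD soft function with the exponential regulator~\cite{LNZ}. We use the conventions of Ref.~\cite{LZ} for the rapidity anomalous dimension $\gamma_r$ and for the threshold and TMD constants $c^s$ and $c^\perp$. Let $L_r=\ln(-x)$ and $a_z=\alpha_s(\nu e^{-z/2})/4\pi$. The RG equations (3) and (4) of Ref.~\cite{LZ} give
\begin{equation}
\Delta\to c^\perp(a_{L_r})+L_r\gamma_r(a_{L_r})-\int_0^{L_r}dz\,\big[z\Gamma_c(a_z)+\gamma_s(a_z)\big]-c^s(a).
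\end{equation}
Write the right side as $-\omega_2-\omega_1L_r-\frac12\omega_0L_r^2+O(L_r^3)$, and let ${\cal D}=(\beta_0a^2+\beta_1a^3+\dots)\partial_a$. Then
\begin{equation}
\label{omega}
\omega_0-{\cal D}\omega_1=\Gamma_c-{\cal D}\gamma_r,\qquad
\omega_1=\gamma_s-\gamma_r-{\cal D}c^\perp,\qquad \omega_2=c^s-c^\perp .
\end{equation}
Since $F_0\to-\frac12L_r^2-\zeta_2$, the first relation fixes $h_L$ once the other terms of $E$ are known. It requires $\Gamma_c$ at $L$ loops and $\gamma_r$ at $L-1$ loops. At order $a^L$ the second relation does not involve $h_L$, so it provides a check.

\section{The soft function at next-to-leading order in $1/n_f$ \label{sec:calc}}

We integrate out the quarks and hold $\alpha_sn_f$ fixed. We choose the gauge in which the dressed gluon propagator is proportional to $g_{\mu\nu}D(\kappa)$, where $\kappa=-k^2$ and $D(\kappa)=\hat a(\kappa)/\kappa$. Each propagator is of order $1/n_f$. Each vertex, the sum of a tree vertex and a quark loop, is of order $n_f$.

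A connected gluon diagram with $p$ attachments to the Wilson lines and $l$ gluon or ghost loops is therefore of order $n_f^{1-p-l}$. Three classes contribute at order $1/n_f^2$: self-energy corrections, crossed exchanges of two dressed gluons, and three dressed gluons joined at a vertex. The first class is propagator-like and need not be computed.

\subsection{The bare soft function}

For gluon momenta $k_1+k_2=q$ with $\kappa_i=-k_i^2$, define
\begin{equation}
\langle\,\cdots\rangle=\int\frac{d^dk_1}{i\pi^{d/2}}\,D(\kappa_1)D(\kappa_2)\cdots,\qquad
I_{11}=\Big\langle\frac1{k_1^+k_1^-}\Big\rangle,\qquad I_{12}=\Big\langle\frac1{k_1^+k_2^-}\Big\rangle .
\end{equation}
In $d$ dimensions $D$ is a series in powers $\kappa^{-1-u}$, with $u$ a multiple of $\epsilon$. Appendix~\ref{app:int} shows that for arbitrary powers
\begin{equation}
\label{I12}
I_{12}=\int_0^\infty dm\,\frac{B(Q^2+m)}{M-m-i0},\qquad
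B(p^2)=\int\frac{d^{d-2}k}{\pi^{1-\epsilon}}\,D(\vec k^2)\,D\big((\vec p-\vec k)^2\big),
\end{equation}
and that
\begin{equation}
\label{single}
\Big\langle\frac{q^+}{k_1^+}+\frac{q^-}{k_2^-}\Big\rangle=\int_0^\infty dm\,B(Q^2+m).
\end{equation}
These formulas also hold with a form factor depending on $\kappa_1$, $\kappa_2$ and $Q^2$ inserted in the transverse integral, since such a form factor is a Mellin superposition of powers.

\emph{Crossed exchanges.} These have color factor $-C_RC_A/2$. They are scaleless unless both gluons cross the cut. A gluon can cross the cut in two ways, from $n$ to $\bn$ or from $\bn$ to $n$, each with half the one-loop weight. Gluons of different kinds always cross each other, and their eikonal factor is
\begin{equation}
\frac1{k_1^+k_1^-k_2^+k_2^-}=\frac1M\Big(\frac1{k_1^+}+\frac1{k_2^+}\Big)\Big(\frac1{k_1^-}+\frac1{k_2^-}\Big).
\end{equation}
This gives the cut of $2I_{11}+2I_{12}$. Two gluons of the same kind cross when the same gluon is outermost on both lines, which gives $I_{11}$ for each kind. The total contribution to $E/Q^2$ is $-C_A(2I_{11}+I_{12})$.

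\emph{Three-gluon diagrams.} These are scaleless unless one gluon ends on one side of the cut and two end on the other. The single gluon has momentum $q$ and couples to $j^\mu=n^\mu/q^+-\bn^\mu/q^-$. The sum over cuts is the discontinuity in $q^2$ at fixed $M$.

Suppose the other two gluons end on the same line, say $n$. Their subdiagram is then a combination of $n^\mu/q^+$ and $q^\mu$, with coefficients depending only on $Q^2$. Since $j\cdot q=0$ and $j\cdot n/q^+=j^2/2$, it is propagator-like.

If they end on different lines, the contribution to $E/Q^2$ is
\begin{equation}
\label{Vterm}
-\frac{C_A}{4}\,D(Q^2)\Big\langle\frac{V(j,n,\bn)}{\alpha_1\alpha_2}\Big\rangle,\qquad
\alpha_1=\frac{k_1^+}{q^+},\quad\alpha_2=\frac{k_2^-}{q^-}.
\end{equation}
Here $V$ is the three-gluon vertex, whose tree value at $\alpha_1=\alpha_2=0$ is $4/a_0$, with $a_0$ the bare coupling. We have included the color factor $C_A/2$ and the mirror diagram, which turns the $i0$ in Eq.~(\ref{I12}) into a principal value. For the tree vertex and $q^2=0$, Eq.~(\ref{Vterm}) gives the known one-loop correction to the soft current~\cite{CG}.

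Lorentz invariance and $n^2=\bn^2=0$ imply
\begin{equation}
V=A_0+A_1\alpha_1+A_2\alpha_2+M\,(j\cdot k_1)\,(C_0+C_1\alpha_1+C_2\alpha_2+C_3\alpha_1\alpha_2),
\end{equation}
where $j\cdot k_1=\alpha_1+\alpha_2-1$ and the coefficients depend only on $\kappa_1$, $\kappa_2$ and $Q^2$. With any such coefficient inserted, $\langle1/\alpha_i\rangle$ depends only on $Q^2$, and $\langle k_1^\mu\rangle\propto q^\mu$. Likewise $\langle k_1^\mu/\alpha_2\rangle$ is a combination of $q^\mu$ and $\bn^\mu/q^-$ with coefficients depending only on $Q^2$, and similarly for $\alpha_1$. Hence all terms except $A_0$ and $C_0$ are propagator-like. For $C_0$, Eqs.~(\ref{I12}) and (\ref{single}) give
\begin{equation}
\Big\langle\frac{j\cdot k_1}{\alpha_1\alpha_2}\Big\rangle=-\int_0^\infty dm\,\frac{m\,B(Q^2+m)}{M-m}.
\end{equation}
Only $V_L=(A_0-mC_0)/4$ therefore enters. This is $V/4$ at $\alpha_1=\alpha_2=0$ with $q^+q^-$ replaced by $m$. Let $B_V$ denote $B$ with $V_L$ inserted. Up to propagator-like terms,
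\begin{equation}
\label{bare}
\frac{E}{Q^2}=-C_A\Big\{2I_{11}+{\rm PV}\!\int_0^\infty dm\,\frac{B(Q^2+m)+M\,D(Q^2)\,B_V(Q^2+m)}{M-m}\Big\}.
\end{equation}

\emph{The quark triangle.} The condition $k_1^+=k_2^-=0$ is the kinematics of the Lipatov vertex. Its quark loop for an on-shell gluon was computed in Ref.~\cite{FFQ}, and the general off-shell vertex is discussed in Ref.~\cite{BBr}. The projection we need follows from a short calculation.

Let the quark momenta be $l_1=l+k_1$, $l_2=l-k_2$ and $l_3=l$, with Feynman parameters $z_i$. The Dirac trace is
\begin{equation}
16\Big[\frac{l_1^+}{q^+}\,\vec l_{2}\cdot\vec l_{3}-\frac{l_2^-}{q^-}\,\vec l_{1}\cdot\vec l_{3}\Big]
\;\to\;16\Big[(1-z_3)\,\vec l^{\,2}-z_3\big(z_1\vec k_1-z_2\vec k_2\big)^2\Big],
\end{equation}
where the arrow denotes the shift $l\to l-z_1k_1+z_2k_2$ and vectors are transverse. The Feynman denominator is ${\cal F}=z_1z_2Q^2+z_3(z_1\kappa_1+z_2\kappa_2)$. Using $(\vec k_1+\vec k_2)^2=Q^2+m$, the last term in the bracket equals $z_1z_2(Q^2+z_3m)-(1-z_3){\cal F}$. The loop integration gives
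\begin{equation}
V_L=\frac1{a_0}-3\beta_f\,\Gamma(\epsilon)\int dz\,\Big\{(1-2\epsilon)(1-z_3)\,{\cal F}^{-\epsilon}
+\epsilon\,z_1z_2(Q^2+z_3m)\,{\cal F}^{-1-\epsilon}\Big\}.
\end{equation}
The integral is over the simplex $\sum z_i=1$. The normalization is fixed by the ultraviolet pole, which must renormalize $1/a_0$.

Now take $d=4$, measure all invariants in units of $Q^2$, and set
\begin{equation}
\lambda=\beta_f\,\hat a(Q^2),\qquad\rho=\frac m{Q^2},\qquad P=1+\rho,\qquad\Lambda=\ln P,\qquad\eta=\frac\rho P .
\end{equation}
Then $\hat a(Q^2)V_L=1+\lambda g$, where, with $Y=z_3(\kappa_1/z_2+\kappa_2/z_1)$,
\begin{align}
\label{gMB}
g&=-\frac P2+3\int dz\,\Big\{(1-z_3)\ln(1+Y)+(1+z_3\rho)\frac{Y}{1+Y}\Big\}\nn\\
&=-\frac P2+\int\frac{ds}{2\pi i}\,\frac{\pi^2}{\sin^2\pi s}\,(1-s^2)\Big(1+\frac{\rho s}2\Big)\varphi_s,\qquad
\varphi_s=\int_0^1dw\,\Big(\frac{\kappa_1}w+\frac{\kappa_2}{1-w}\Big)^s .
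\end{align}
The second line follows by Mellin transforming in $Y$ and integrating over $z_3$. Mellin contours lie at ${\rm Re}\,s=1/2$ unless stated otherwise. At $\kappa_1=0$ and $\kappa_2=P$, summing the residues gives $g=g_0\equiv P\Lambda/\rho$.

\subsection{Cancellation of poles and the finite soft function}

The transverse integrals diverge at $\kappa_1\to0$ and $\kappa_2\to0$. In the first limit $k_1$ is proportional to $n$, so the Ward identity of the vertex applies. For $p^2=Q^2+m$ and any $d$ it gives
\begin{equation}
\label{ward}
D(Q^2)\,D(p^2)\,V_L\big|_{\kappa_1=0}=\frac{D(Q^2)-D(p^2)}{m}.
\end{equation}
This agrees with the value $g_0$ found above. We isolate the divergences by writing
\begin{equation}
B=2Z\,D(p^2)+\hat B,\qquad B_V=2Z\,D(p^2)\,V_L\big|_{\kappa_1=0}+\hat B_V,\qquad
Z=\int_{\vec k^2<Q^2}\frac{d^{d-2}k}{\pi^{1-\epsilon}}D(\vec k^2).
\end{equation}
The remainders $\hat B$ and $\hat B_V$ are convergent integrals of renormalized quantities. By Eq.~(\ref{ward}), the $Z$ terms of the integral in Eq.~(\ref{bare}) are
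\begin{equation}
2Z\;{\rm PV}\!\int_0^\infty dm\,\Big[\frac{D(Q^2)-D(Q^2+m)}m+\frac{D(Q^2)}{M-m}\Big]
=2Z\,D(Q^2)\,\ell+\text{propagator-like}.
\end{equation}
Appendix~\ref{app:int} shows that $I_{11}=-Z\,D(Q^2)\,\ell+\hat I+\text{propagator-like}$. Here $\hat I$ is analytic in $\epsilon$ and in the exponents $u_1,u_2$ of the two propagators. The divergences that are not propagator-like thus cancel exactly in $d$ dimensions.

We can now let $\epsilon\to0$. In this limit $\hat a(\kappa)/\hat a(Q^2)=1/(1+\lambda\ln\kappa)=\cB\,\kappa^{-u}$, where $\cB$ acts on Taylor series by
\begin{equation}
\cB\,u_1^iu_2^j=i!\,j!\,\lambda^{i+j}.
\end{equation}
We put $v=u_1+u_2$ and factor out $\hat a^2(Q^2)$. The transverse bubble with exponents $u_1,u_2$ is $G(u_1,u_2)P^{-1-v}$, with
\begin{equation}
G=\frac{\Gamma(-u_1)\Gamma(-u_2)\Gamma(1+v)}{\Gamma(1+u_1)\Gamma(1+u_2)\Gamma(-v)}
\equiv-\Big(\frac1{u_1}+\frac1{u_2}\Big){\cal R},\qquad{\cal R}=1-2\zeta_3u_1u_2v+\dots
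\end{equation}
Therefore $P\hat B=\cB\big[(2/u_1)(1-{\cal R}P^{-u_1})P^{-u_2}\big]$.

For the vertex term we write $\hat a(Q^2)\hat B_V=(1+\lambda g_0)\hat B+\lambda T$, where $T$ is the transverse integral with $g-g_0$ inserted. By Eq.~(\ref{gMB}),
\begin{align}
PT&=\cB\,P^{-v}\int\frac{ds}{2\pi i}\,\frac{\pi^2}{\sin^2\pi s}\,(1+s)\Big(1+\frac{\rho s}2\Big)P^s\,c_s,\\
c_s&=\int\frac{d^2k}{\pi}\,\frac{(1-s)\varphi_s-1}{\kappa_1^{1+u_1}\kappa_2^{1+u_2}}\bigg|_{p^2=1}.
\end{align}
The last integral is regular at $u_1=u_2=0$. It is evaluated in Eqs.~(\ref{csexact}) and (\ref{csexp}). The factors of $s$ can be replaced by derivatives with respect to $P$, which gives
\begin{equation}
\label{Omega}
\rho T=\cB\,P^{-v}\Big[\Omega+\frac{\eta}{2P}\,\partial_\eta^2\Omega\Big],\qquad
\Omega(\eta)=\eta\int\frac{ds}{2\pi i}\,\frac{\pi^2}{\sin^2\pi s}\,P^sc_s .
\end{equation}

Finally we use $X/(X-\rho)=1+\rho/(X-\rho)$ in Eq.~(\ref{bare}) and collect all $X$-independent terms in $h$. To next-to-leading order in $1/n_f$ and to all orders in $\alpha_s$, the result is
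\begin{equation}
\label{master}
\boxed{\begin{aligned}
E&=h(Q^2)+C_A\,\hat a^2(Q^2)\,e(X,\lambda),\\
e&=-2\,\cB\hat I-{\rm PV}\!\int_0^\infty d\rho\;\cU(\rho)\Big[\frac1{X-\rho}+\frac1{1+\rho}\Big],\\
\cU&=(1+\lambda\Lambda)\,\cB\Big[\frac2{u_1}\big(1-{\cal R}P^{-u_1}\big)P^{-u_2}\Big]
+\lambda\,\cB\,P^{-v}\Big[\Omega+\frac{\eta}{2P}\,\partial_\eta^2\Omega\Big],
\end{aligned}}
\end{equation}
with $\hat I$ given by Eq.~(\ref{Ihat}).

The $C_A$ term displayed in $E$ is finite, and it is RG invariant to this accuracy. The same is true of $\Delta$. Since the $F_j$ are linearly independent, $h$ must also be finite and RG invariant. It therefore has the form assumed in Eq.~(\ref{Deltah}), and its coefficients are fixed by Eq.~(\ref{omega}). We move any constant term in the large-$X$ expansion of $e$ into $h$.

\subsection{Results through four loops}

The terms of order $\lambda^j$ in Eq.~(\ref{master}) first contribute at $j+2$ loops. Appendix~\ref{app:int} gives $\Omega=2\,{\rm Li}_2(\eta)-2v\,{\rm Li}_3(\eta)+O(u^2)$. The coefficients in $\cU=\sum_j\lambda^j\cU_j$ are then
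\begin{align}
\label{Uj}
\cU_0&=2\Lambda,\qquad\cU_1=2\,{\rm Li}_2(\eta)-\Lambda^2+1-\frac\Lambda\rho,\nn\\
\cU_2&=\frac23\Lambda^3-4\Lambda\,{\rm Li}_2(\eta)-4\,{\rm Li}_3(\eta)+12\zeta_3-2\Lambda
+\frac2\rho\big[\Lambda^2-\Lambda+{\rm Li}_2(\eta)\big].
\end{align}
The $\rho$ integral is done in Appendix~\ref{app:mom}. With polylogarithms of argument $t=-1/X$, the coefficients in $e=\sum_j\lambda^je_j$ are
\begin{align}
\label{ej}
-e_0={}&2\ell^2-2\ell H_1-2H_2,\nn\\
-e_1={}&\ell\,(1+16\zeta_2-2H_2-4H_{11})-20\zeta_2H_1-4(H_3+H_{21}+H_{12})\nn\\
&+t\big(\tfrac12\ell^2-\ell H_1-H_2-\zeta_2\big),\nn\\
-e_2={}&\tfrac13\ell^4-\ell^3H_1+\ell^2(2\zeta_2+4H_2+6H_{11})\nn\\
&+\ell\,(30\zeta_2H_1-16\zeta_3+18H_3+4H_{21}-12H_{111})-(1-t)(\ell^2-2\ell H_1)\nn\\
&-t\big[\tfrac23\ell^3-\ell^2H_1+\ell\,(2H_2+2H_{11}-6\zeta_2)\big]+\dots
\end{align}
The dots stand for terms that are analytic in $t$ and vanish at $t=0$. They have no discontinuity and do not contribute at four loops.

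Re-expanding in $\hat a(M)$ replaces the $e_j$ by $E_0=e_0$, $E_1=e_1+2\ell e_0$ and $E_2=e_2+3\ell e_1+3\ell^2e_0$. Their moments $N_j(k)=-\cM_k[E_j]$ are
\begin{align}
\label{Nj}
N_0={}&2S_1^2-2\zeta_2,\nn\\
N_1={}&24S_{111}-2S_{12}-8S_{21}-4S_3-6\zeta_2S_1+18\zeta_3+\frac{kS_1}{k+1},\nn\\
N_2={}&152S_{1111}-4S_{112}-26S_{121}-42S_{211}-4S_{13}-12S_{31}-12S_4\nn\\
&-48\zeta_2S_{11}+12\zeta_2S_2+36\zeta_3S_1-88\zeta_4+4S_{11}+2S_2-6\zeta_2\nn\\
&-\frac{5S_{11}+S_2+2S_1-3\zeta_2}{k+1}-\frac{S_1}{(k+1)^2}.
\end{align}

Let $Z_p=S_p(k-1)$. The prefactor in Eq.~(\ref{rule}) maps $1$, $\ln(M/\nu^2)$ and $\ln^2(M/\nu^2)$ to $1/k^2$ times $1$, $2Z_1$ and $4Z_1^2-2Z_2+2\zeta_2$. With $\bar a=\hat a(\nu^2)=a/(1-\frac53\beta_fa)$, we find
\begin{equation}
\label{DeltaW}
\Delta=\Delta_h-4C_RC_A\,\bar a^2\sum_j(\beta_f\bar a)^j\,\cW_j(x),\qquad\cW_j=\sum_{k\ge1}\frac{x^k}{k^2}\,\tilde W_j(k),
\end{equation}
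where
\begin{equation}
\label{Wtilde}
\tilde W_0=N_0,\qquad\tilde W_1=N_1-4Z_1N_0,\qquad\tilde W_2=N_2-6Z_1N_1+6(2Z_1^2-Z_2+\zeta_2)N_0 .
\end{equation}
Multiplying out the products into strictly nested sums turns these series into polylogarithms of argument $x$:
\begin{align}
\label{Wj}
\cW_0={}&2H_4+2H_{22}+4H_{31}+4H_{211}-2\zeta_2H_2,\nn\\
\cW_1={}&10H_5+8H_{41}+6H_{32}+2H_{23}-8H_{311}-8H_{221}-2H_{212}-24H_{2111}\nn\\
&+\zeta_2(2H_{21}-6H_3)+(1+18\zeta_3)H_2+\Big(1-\frac1x\Big)H_{11},\nn\\
\cW_2={}&52H_6+12H_{51}+22H_{42}+10H_{33}+4H_{24}-34H_{411}-30H_{321}-8H_{312}\nn\\
&-12H_{231}-2H_{222}-2H_{213}+8H_{3111}+38H_{2211}+18H_{2121}+4H_{2112}\nn\\
&+152H_{21111}+\zeta_2(12H_{31}-24H_4)+\zeta_3(36H_3-72H_{21})-118\zeta_4H_2\nn\\
&-H_{211}-H_{31}-4H_{21}+3H_3-(2+3\zeta_2)H_2-\frac{H_{21}}x\nn\\
&-\Big(1-\frac1x\Big)(7H_{111}+2H_{11}+3\zeta_2H_1)-3\zeta_2 .
\end{align}

To fix $h$ we use the two highest powers of $n_f$ in the published four-loop cusp~\cite{Davies,HKM,MPS} and three-loop rapidity~\cite{LZ} anomalous dimensions:
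\begin{align}
\frac{\Gamma_c}{4C_R}={}&a+a^2\Big[\tfrac53\beta_f+C_A\big(\tfrac{67}9-2\zeta_2\big)\Big]\nn\\
&+a^3\beta_f\Big[-\tfrac13\beta_f+C_F\big(\tfrac{55}4-12\zeta_3\big)+C_A\big(\tfrac{209}{18}-\tfrac{20}3\zeta_2+14\zeta_3\big)\Big]\nn\\
&+a^4\beta_f^2\Big[\beta_f\big(\tfrac13-2\zeta_3\big)+C_F\big(\tfrac{299}{18}-40\zeta_3+18\zeta_4\big)\nn\\
&\qquad\qquad+C_A\big(\tfrac{923}{144}-\tfrac{38}9\zeta_2+\tfrac{140}3\zeta_3-21\zeta_4\big)\Big],\nn\\
\frac{\gamma_r}{4C_R}={}&a^2\Big[-\tfrac{14}9\beta_f+C_A\big(7\zeta_3-\tfrac{202}{27}\big)\Big]\nn\\
&+a^3\beta_f\Big[-\beta_f\big(\tfrac{116}{81}+2\zeta_3\big)+C_F\big(\tfrac{38}3\zeta_3+6\zeta_4-\tfrac{1711}{72}\big)\nn\\
&\qquad\qquad+C_A\big(\tfrac{103}{27}\zeta_2+\tfrac{113}9\zeta_3-\tfrac52\zeta_4-\tfrac{31313}{972}\big)\Big].
\end{align}
With the large-$x$ expansions of Appendix~\ref{app:mom}, the first relation in Eq.~(\ref{omega}) gives
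\begin{align}
h_2&=\tfrac53\beta_f+C_A\big(\tfrac{67}9-4\zeta_2\big),\nn\\
h_3&=\tfrac{25}9\beta_f^2+C_F\beta_f\big(\tfrac{55}4-12\zeta_3\big)+C_A\beta_f\big(\tfrac{2051}{54}-\tfrac{40}3\zeta_2+18\zeta_3\big),\nn\\
h_4&=\tfrac{125}{27}\beta_f^3+C_F\beta_f^2\big(\tfrac{7001}{72}-78\zeta_3\big)
+C_A\beta_f^2\big(\tfrac{58045}{432}-\tfrac{106}3\zeta_2+77\zeta_3-130\zeta_4\big).
\end{align}
Inserting these into Eqs.~(\ref{Deltah}) and (\ref{DeltaW}), we obtain the coefficient of $a^4$ in $\Delta$:
\begin{equation}
\label{fourloop}
\boxed{\begin{aligned}
\Delta^{(4)}={}&4C_R\big(\beta_f^3\,\Phi_0+C_F\beta_f^2\,\Phi_F+C_A\beta_f^2\,\Phi_A\big)+O(n_f),\\[2pt]
\Phi_0={}&6F_3+10F_2+\tfrac{25}3F_1+\tfrac{125}{27}F_0,\\
\Phi_F={}&15F_2+(54-36\zeta_3)F_1+\big(\tfrac{7001}{72}-78\zeta_3\big)F_0,\\
\Phi_A={}&66F_3+(143-24\zeta_2)F_2+\big(\tfrac{3947}{24}-40\zeta_2+54\zeta_3\big)F_1\\
&+\big(\tfrac{58045}{432}-\tfrac{106}3\zeta_2+77\zeta_3-130\zeta_4\big)F_0-\tfrac{25}3\cW_0-5\cW_1-\cW_2 .
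\end{aligned}}
\end{equation}
The third relation in Eq.~(\ref{omega}) then gives the difference of the four-loop constants,
\begin{align}
\label{const}
\frac{c^s_4-c^\perp_4}{C_R}={}&-n_f^3\Big[\tfrac{4000}{729}\zeta_2+\tfrac{800}{81}\zeta_3+\tfrac{320}{27}\zeta_4+\tfrac{64}9\zeta_5+\tfrac{128}{27}\zeta_2\zeta_3\Big]\nn\\
&+C_Fn_f^2\Big[\tfrac{14002}{81}\zeta_2+96\zeta_3+\tfrac{80}3\zeta_4-\tfrac{416}3\zeta_2\zeta_3-64\zeta_3^2\Big]\nn\\
&+C_An_f^2\Big[\tfrac{55453}{243}\zeta_2+\tfrac{7702}{27}\zeta_3+\tfrac{3116}{27}\zeta_4-\tfrac{208}3\zeta_5+\tfrac{656}9\zeta_2\zeta_3\nn\\
&\qquad\qquad+16\zeta_3^2-\tfrac{1640}9\zeta_6\Big]+O(n_f).
\end{align}

\subsection{Comparison with known results}

At two loops, Eq.~(\ref{DeltaW}) gives $4C_R[\beta_0F_1+h_2F_0-C_A\cW_0]$. This is the $x$-dependent part of the position-space result of Ref.~\cite{LMP}.

At three loops, the $C_An_f$ term is
\begin{equation}
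4C_RC_A\beta_f\Big[\tfrac{44}3F_2+\big(\tfrac{289}9-8\zeta_2\big)F_1
+\big(\tfrac{2051}{54}-\tfrac{40}3\zeta_2+18\zeta_3\big)F_0-\tfrac{10}3\cW_0-\cW_1\Big].
\end{equation}
It agrees term by term with Eq.~(8) of Ref.~\cite{LZ}, including the structure $(1-1/x)H_{11}$. The $n_f^2$ and $C_Fn_f$ terms also agree. No three-loop input other than $\Gamma_c$ enters this comparison.

At four loops, the abelian terms of $h_4$ equal those of the static-potential coupling~\cite{SSS}, as they must. The single logarithm tests the non-abelian term. From Eq.~(\ref{fourloop}) we find
\begin{align}
\label{omega1}
\frac{\omega_1^{(4)}}{4C_R}={}&\beta_f^3\big(\tfrac{25}3\zeta_2+10\zeta_3+6\zeta_4\big)+C_F\beta_f^2\big(54\zeta_2+15\zeta_3-36\zeta_2\zeta_3\big)\nn\\
&+C_A\beta_f^2\big(\tfrac{3947}{24}\zeta_2+142\zeta_3-\tfrac{73}2\zeta_4+12\zeta_2\zeta_3-52\zeta_5\big).
\end{align}
The four-loop soft anomalous dimension is known from form factors and splitting functions~\cite{Davies,MPS,DMVogt}, and ${\cal D}c^\perp$ follows from the constants in Ref.~\cite{LZ}. Their coefficients of $a^4C_RC_An_f^2$ are
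\begin{align}
\gamma_s:\quad&-\tfrac{27875}{17496}+\tfrac{15481}{729}\zeta_2-\tfrac{32152}{243}\zeta_3-\tfrac{388}9\zeta_4+\tfrac{224}9\zeta_2\zeta_3+112\zeta_5,\nn\\
{\cal D}c^\perp:\quad&\tfrac{333278}{2187}-\tfrac{207785}{729}\zeta_2-\tfrac{60112}{243}\zeta_3+\tfrac{116}9\zeta_4-\tfrac{80}9\zeta_2\zeta_3+\tfrac{368}3\zeta_5 .
\end{align}
Equations~(\ref{omega}) and (\ref{omega1}) then predict the corresponding coefficient of $2\gamma_r$ to be
\begin{equation}
-\tfrac{898033}{2916}+\tfrac{6752}{243}\zeta_2-\tfrac{22256}{81}\zeta_3+\tfrac{160}9\zeta_4+\tfrac{224}9\zeta_2\zeta_3+\tfrac{1472}9\zeta_5 .
\end{equation}
This is exactly the value in Eq.~(9) of Ref.~\cite{DMV}, whose rapidity anomalous dimension is $2\gamma_r$. The $C_Fn_f^2$ and $n_f^3$ terms agree in the same way. That result was obtained from the conformal correspondence of Ref.~\cite{Vladimirov}, and it was not used in deriving Eq.~(\ref{fourloop}).

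\section{Conclusions \label{sec:conc}}

We have derived the impact-parameter dependence of the exclusive soft function through next-to-leading order in $1/n_f$, to all orders in $\alpha_s$, up to one constant per order that is fixed by anomalous dimensions. At four loops these anomalous dimensions are known, and the $n_f^3$, $C_Fn_f^2$ and $C_An_f^2$ terms follow in closed form. The results apply to Drell-Yan production with $C_R=C_F$ and to gluon fusion with $C_R=C_A$.

The four-loop terms with fewer than two powers of $n_f$ lie beyond the order in $1/n_f$ treated here. The threshold constant $c_4^s$ also remains to be supplied. Once its $n_f^3$ and $n_f^2$ terms are given, Eq.~(\ref{const}) determines those of the TMD constant. Equation~(\ref{fourloop}) provides a function-level check for a future complete four-loop calculation along the lines of Ref.~\cite{Banik}.

\appendix

\section{Auxiliary integrals \label{app:int}}

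\emph{Eikonal integrals.} Take propagators $\kappa_i^{-1-u_i}$. Let $\delta_i=u_i+\epsilon$ and ${\cal N}=\Gamma(1+v+\epsilon)/[\Gamma(1+u_1)\Gamma(1+u_2)]$. We use Feynman parameters $y$ and $\bar y=1-y$ for the quadratic denominators, and $y_1,y_2>0$ for the linear ones.

For $I_{12}$, rescaling $y_1\to yy_1$ and $y_2\to\bar yy_2$ gives the Feynman denominator $y\bar y\,(Q^2+y_1q^++y_2q^--y_1y_2-i0)$. Integrating over $y_2$ and setting $m=y_1q^+$ yields
\begin{equation}
I_{12}={\cal N}\int_0^1dy\;y^{-1-\delta_2}\,\bar y^{-1-\delta_1}\int_0^\infty dm\,\frac{(Q^2+m)^{-1-v-\epsilon}}{M-m-i0}.
\end{equation}
The $y$ integral is that of the transverse bubble, which proves Eq.~(\ref{I12}). For $\langle q^+/k_1^+\rangle$ and $\langle q^-/k_2^-\rangle$ the same steps give this expression with $1/(M-m-i0)$ replaced by $y$ and $\bar y$, respectively. Their sum is Eq.~(\ref{single}).

For $I_{11}$ the denominator is $y\bar yQ^2+\bar y(y_1q^++y_2q^-)+y_1y_2$. Integrating over $y_2$, with $r=\bar y/y$ and $m=y_1q^+/y$, gives
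\begin{equation}
I_{11}={\cal N}\int_0^\infty dr\;r^{-1-\delta_1}(1+r)^{\delta_1+\delta_2}\int_0^\infty dm\,\frac{(Q^2+m)^{-1-v-\epsilon}}{m+rM}.
\end{equation}
Split $(1+r)^{\delta_1+\delta_2}$ into $1$ and a remainder. The remainder gives a convergent integral for small $\epsilon$ and $u_i$. The term $1$ gives
\begin{equation}
\frac{\Gamma^2(-\delta_1)\,\Gamma(1+\delta_1)\,\Gamma(1+u_2+2\delta_1)}{\Gamma(1+u_1)\,\Gamma(1+u_2)}\,(Q^2)^{-1-u_2-\delta_1}X^{\delta_1}.
\end{equation}
Its value at $X=1$ is propagator-like. After subtracting that value, the only pole is $\ell\,(Q^2)^{-1-u_2-\delta_1}/[\delta_1\Gamma(1-\epsilon)]$, which equals $-Z\,D(Q^2)\,\ell$. What is left defines $\hat I$. At $\epsilon=0$ and $Q^2=1$,
\begin{align}
\label{Ihat}
\hat I={}&\frac1{u_1^2}\Big[\frac{\Gamma^2(1-u_1)\Gamma(1+2u_1+u_2)}{\Gamma(1+u_2)}\big(X^{u_1}-1\big)-u_1\ell\Big]\nn\\
&+\int\frac{ds}{2\pi i}\,X^{s-1}\,
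\frac{\Gamma(s)\Gamma(v+s)\Gamma^2(1-s)\Gamma(1-u_2-s)\Gamma(s-1-u_1)}{\Gamma(1+u_1)\Gamma(1+u_2)\Gamma(-v)} .
\end{align}
Expanding in the $u_i$ gives
\begin{equation}
\label{BI}
\cB\hat I=\tfrac12\ell^2+\lambda\big(\tfrac16\ell^3+5\zeta_2\ell+2j_1\big)
+\lambda^2\big(\tfrac1{12}\ell^4+4\zeta_2\ell^2-12\zeta_3\ell-\ell j_1-4j_2\big)+\dots,
\end{equation}
where $j_p=\int\frac{ds}{2\pi i}X^{-s}s^{-p}(\pi/\sin\pi s)^3$. Summing residues, with argument $t=-1/X$,
\begin{equation}
j_1=-\big(\tfrac12\ell^2+3\zeta_2\big)H_1-\ell H_2-H_3,\qquad
j_2=-\big(\tfrac12\ell^2+3\zeta_2\big)H_2-2\ell H_3-3H_4 .
\end{equation}

\emph{The transverse integral $c_s$.} We split the bracket in $\varphi_s$ with a Mellin-Barnes integral. With $s_2=s-s_1$ and $0<{\rm Re}\,s_1<{\rm Re}\,s$,
\begin{align}
\label{csexact}
c_s={}&G(u_1,u_2-s)+G(u_1-s,u_2)-G(u_1,u_2)\nn\\
&+\int\frac{ds_1}{2\pi i}\,\frac{\Gamma(-s_1)\Gamma(1-s_1)\Gamma(-s_2)\Gamma(1-s_2)}{\Gamma(-s)\Gamma(1-s)}\,G(u_1-s_1,u_2-s_2).
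\end{align}
The first two terms are the residues at $s_1=0$ and $s_2=0$.

Let $\chi(s)=2\psi(1)-\psi(s)-\psi(1-s)$. To first order in the $u_i$, the first line of Eq.~(\ref{csexact}) is $2\chi-\frac v2(3\chi'+\chi^2)$. The second line is $-\Xi_0-v(\Xi_1-\chi\,\Xi_0)$, where
\begin{equation}
\Xi_p=\int\frac{ds_1}{2\pi i}\Big(\frac1{s_1}+\frac1{s_2}\Big)\big(\pi\cot\pi s_1+\pi\cot\pi s_2\big)\chi^p(s_1).
\end{equation}
We close the contour on the poles at $s_1=-n$ ($n\ge0$) and $s_1=s-n$ ($n\ge1$), and use
\begin{align}
\sum_{n\ge1}S_1(n)\Big(\frac1n-\frac1{n+s}\Big)&=\tfrac12\big[S_1^2(s-1)+S_2(s-1)\big]+\zeta_2,\nn\\
\sum_{n\ge1}S_1(n-s)\Big(\frac1n-\frac1{n-s}\Big)&=S_1^2(-s)+S_2(-s).
\end{align}
This gives $\Xi_0=-2S_1(s-1)$ and $\Xi_1=2S_1^2(s-1)+S_1^2(-s)-\chi'(s)+2\zeta_2$. Since $S_1(-s)-S_1(s-1)=\pi\cot\pi s$, the sum of the two lines simplifies to
\begin{equation}
\label{csexp}
c_s=-2S_1(-s)+v\big[S_2(-s)-S_1^2(-s)\big]+O(u^2).
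\end{equation}
For a term $c(-s)$ in $c_s$, closing the contour in Eq.~(\ref{Omega}) to the left gives $\Omega/\eta=\sum_{n\ge0}P^{-n}[\Lambda\,c(n)-c'(n)]$. This sum equals $-{\rm Li}_2(\eta)/\eta$ for $c=S_1$, and $-2\,{\rm Li}_3(\eta)/\eta$ for $c=S_2-S_1^2$. Hence $\Omega=2\,{\rm Li}_2(\eta)-2v\,{\rm Li}_3(\eta)+O(u^2)$.

\section{Moments and expansions \label{app:mom}}

\emph{The $\rho$ integral.} The principal-value integral in Eq.~(\ref{master}) maps $\rho^s$ to $\pi\cot(\pi s)X^s$, up to a constant. We have $\cU_j=\int\frac{ds}{2\pi i}\rho^s\,\tilde\cU_j(s)$, with
\begin{equation}
\tilde\cU_0=\frac{2\pi}{s\sin\pi s},\qquad
\tilde\cU_1=\frac\pi{\sin\pi s}\Big[\frac{4S_1(s)}s-\frac2{s^2}+\frac1{s+1}\Big].
\end{equation}
Summing the residues at $s=0,-1,\dots$ and adding Eq.~(\ref{BI}) gives $e_0$ and $e_1$.

For $e_2$ only the $\ell$-dependent terms are needed. They result from applying $\pi\cot(\pi\partial_\ell)=\partial_\ell^{-1}-2\zeta_2\partial_\ell-\dots$ to $\cU_2(X)$ at fixed $t$, using
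\begin{align}
\Lambda&=\ell-H_1,\qquad{\rm Li}_2(\eta)=\zeta_2+\ell H_1+H_2-H_{11},\nn\\
{\rm Li}_3(\eta)&=\zeta_3+\zeta_2H_1+\ell H_{11}+H_{21}+H_{12}-H_{111}.
\end{align}

\emph{Moments.} The pure powers of $\ell$ in $-E_0$, $-E_1$ and $-E_2$ are
\begin{equation}
2\ell^2,\qquad4\ell^3+(1+16\zeta_2)\ell,\qquad\tfrac{19}3\ell^4+(2+50\zeta_2)\ell^2-16\zeta_3\ell .
\end{equation}
Their moments follow from
\begin{equation}
\cM_k[X^\sigma]=\frac{\sin\pi\sigma}{\pi\sigma}\big(1+\sigma S_1+\sigma^2S_{11}+\sigma^3S_{111}+\dots\big).
\end{equation}
The remaining terms vanish at $t=0$. In them we set $\ell=l+i\pi$ with $l=-\ln t$. Their imaginary parts divided by $\pi$ are
\begin{align}
\phi_0={}&-2H_1,\qquad\phi_1=-8lH_1-6H_2-4H_{11}+t\,(l-H_1),\nn\\
\phi_2={}&(2+12\zeta_2-21l^2)H_1-16lH_2-12lH_{11}+6H_3-8H_{21}-12H_{12}-12H_{111}\nn\\
&+t\,\big(\tfrac52l^2+2l-4lH_1-2H_1-2\zeta_2-5H_2-2H_{11}\big).
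\end{align}
They contribute $-{\sf A}_k[\phi_j]$ to $N_j$, where ${\sf A}_k[\phi]=\int_0^1dt\,(1-t)^k\phi/t$.

Let ${\sf B}_k[\phi]=\int_0^1dt\,(1-t)^{k-1}\phi$, which equals ${\sf A}_{k-1}[\phi]-{\sf A}_k[\phi]$. If $\phi(0)=0$ and $\phi'=\psi_0/t+\psi_1/(1-t)$, integration by parts gives $k\,{\sf B}_k[\phi]={\sf A}_k[\psi_0]+{\sf B}_k[\psi_1]$. Starting from ${\sf B}_k[1]=1/k$, ${\sf B}_k[l]=S_1/k$ and ${\sf B}_k[l^2/2]=S_{11}/k$, this recursion yields
\begin{align}
{\sf A}_k[H_1^p/p!]&=\zeta_{p+1}-S_{p+1},&
{\sf A}_k[H_2]&=\zeta_3-\zeta_2S_1+S_{12},\nn\\
{\sf A}_k[lH_1]&=\zeta_3+\zeta_2S_1-S_{12}-S_{21},&
{\sf A}_k[H_3]&=\zeta_4-\zeta_3S_1+\zeta_2S_{11}-S_{112},\nn\\
{\sf A}_k[H_{21}]&=\tfrac14\zeta_4-\zeta_3S_1+S_{13},&
{\sf A}_k[H_{12}]&=\tfrac34\zeta_4-\zeta_2S_2+S_{22},
\end{align}
and
\begin{align}
{\sf A}_k[lH_2]&=\zeta_4-2\zeta_2S_{11}+2S_{112}+S_{121},\nn\\
{\sf A}_k[lH_{11}]&=\tfrac14\zeta_4+\zeta_3S_1+\zeta_2S_2-S_{13}-S_{22}-S_{31},\nn\\
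{\sf A}_k[\tfrac12l^2H_1]&=\zeta_4+\zeta_3S_1+\zeta_2S_{11}-S_{112}-S_{121}-S_{211}.
\end{align}
Together with ${\sf A}_k[t\phi]={\sf B}_{k+1}[\phi]$, these give Eq.~(\ref{Nj}).

\emph{Large $x$.} If $\Delta=\sum_{k\ge1}x^kw(k)/k^2$, then
\begin{equation}
\Delta=-\int\frac{dk}{2\pi i}\,\frac\pi{\sin\pi k}\,(-x)^k\,\frac{w(k)}{k^2}.
\end{equation}
The limit $x\to-\infty$ is given by the pole at $k=0$. Thus $\omega_j$ is the coefficient of $k^j$ in $w(k)\,\pi k/\sin\pi k$.

Expanding $(1-t)^k=e^{-kH_1}$ in the moment integrals produces multiple zeta values. We find
\begin{align}
N_0={}&-2\zeta_2+5\zeta_4k^2-4\zeta_2\zeta_3k^3+(7\zeta_6+2\zeta_3^2)k^4+\dots,\nn\\
N_1={}&18\zeta_3-\tfrac{39}2\zeta_4k+(\zeta_2+21\zeta_5+14\zeta_2\zeta_3)k^2-(\zeta_2+\zeta_3+44\zeta_6+14\zeta_3^2)k^3+\dots,\nn\\
N_2={}&-3\zeta_2-88\zeta_4+(\zeta_3-6\zeta_2+30\zeta_2\zeta_3-74\zeta_5)k\nn\\
&+\big(7\zeta_2+10\zeta_3-\tfrac{11}4\zeta_4+\tfrac{647}4\zeta_6-15\zeta_3^2\big)k^2+\dots
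\end{align}
With $Z_p=S_p(k)-k^{-p}$, Eq.~(\ref{Wtilde}) gives, through order $k^2$,
\begin{align}
\tilde W_0={}&-2\zeta_2+5\zeta_4k^2,\nn\\
\tilde W_1={}&-\frac{8\zeta_2}k+18\zeta_3+\tfrac{41}2\zeta_4k+(\zeta_2+21\zeta_5-10\zeta_2\zeta_3)k^2,\nn\\
\tilde W_2={}&-\frac{36\zeta_2}{k^2}+\frac{108\zeta_3}k-3\zeta_2-25\zeta_4+(\zeta_3+52\zeta_5-90\zeta_2\zeta_3)k\nn\\
&+\big(\zeta_2+4\zeta_3-\tfrac{11}4\zeta_4-13\zeta_6+45\zeta_3^2\big)k^2 .
\end{align}
Similarly, for $F_j=\sum_kx^k\tilde F_j(k)/k^2$, Eq.~(\ref{rule}) gives $\tilde F_0=1$ and
\begin{align}
\tilde F_1&=\frac2k-\zeta_2k+\zeta_3k^2,\qquad\tilde F_2=\frac3{k^2}-2\zeta_2+\zeta_3k+\tfrac34\zeta_4k^2,\nn\\
\tilde F_3&=\frac4{k^3}-\frac{3\zeta_2}k+\tfrac53\zeta_3+\tfrac32\zeta_4k+(\zeta_5-\zeta_2\zeta_3)k^2 .
\end{align}

\end{document}
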